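# EXACT STRIPE GROUND STATES AT EVERY DENSITY IN THE MODEL WITH COMPETING JAHN-TELLER AND COULOMB INTERACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of charged Jahn-Teller centers in a plane, in the continuum model with sharp walls. For every density and sufficiently strong coupling to strain, we prove that the only ground states are straight, equally spaced diagonal stripes. Their period and energy are explicit, and each stripe chooses its orbital independently. When only one orbital is available, the required coupling is the inverse wave number of the stripes. This threshold is optimal up to a logarithm, because at low density finite charged bubbles have lower energy.

---

Doped cuprates and manganites often develop charge stripes accompanied by lattice distortions [1,2]. Khomskii and Kugel proposed that anisotropic elastic forces produce such patterns [3], much as they orient precipitates in alloys [4]. Kabanov, Mertelj and Mihailovic combined the interaction of Jahn-Teller (JT) centers with Coulomb repulsion [5,6]. Their simulations gave mesoscopic phase separation into bubbles, stripes and charged domain walls. Neither simulations nor comparisons of trial geometries [7] establish which pattern is the ground state.

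Exact results are known for related two-phase models without strain. Periodicity in one dimension is treated in ref. [8]. In higher dimensions, stripes were proved optimal for rapidly decaying repulsion near its critical strength [9], including at prescribed density [10]. Reggiani recently proved that stripes minimize the Ohta-Kawasaki energy at half filling [11] and in a non-explicit neighborhood of it [12]. For $1/r$ repulsion in a plane, Muratov proved that discs are the optimal isolated droplets, and deduced their crystallization at very low density from an announced result on point charges [13]. For unscreened repulsion, these results leave open the densities between half filling and the dilute limit.

In this paper we solve the continuum version of the model of ref. [5] at every density, for strong coupling to strain. Orbital degeneracy is the main difficulty. Strain couples to the pseudospin, whereas the charge is its square. As a result, twinned and checkerboard patterns can have no elastic cost at all.

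We first express the excess energy over stripes through charge fluctuations in finite windows. This solves the problem with one orbital. We then treat both orbitals, and finally show that stripes give way to bubbles at low density.

Let the pseudospin $S(\mathbf x)$ equal $\pm1$ where one of the two orbitals is occupied, and $0$ in empty regions. The charge is $Q=S^2$. We allow all periodic $S$ of bounded variation, with an arbitrarily large cell. Area averages are denoted by $\langle\cdot\rangle$, and the density $n=\langle Q\rangle\in(0,1)$ is fixed.

Eliminating the $B_{1g}$ strain gives the interaction $-g^2/[2(A_2+A_1U(\mathbf k))]$, where $g$ is the JT coupling and the $A_i$ are elastic moduli [5]. Since $\sum|S_{\mathbf k}|^2=n$, we may add a constant and use

$$\Phi(\mathbf k)=\frac{g^2}{2A_2}\,\frac{A_1U}{A_2+A_1U},\qquad U=\frac{\tau^2}{1+2(A_1/A_3)(1-\tau^2)},\qquad \tau=\frac{2|k_1k_2|}{k^2}. \tag{1}$$

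Here $k=|\mathbf k|$, and the axes $x_1,x_2$ are the diagonals of the crystal. We need only the bounds

$$\kappa\tau^2\le\Phi\le\kappa'\tau^2, \tag{2}$$

where $\kappa$ and $\kappa'$ are positive and proportional to $g^2$.

The short-range attraction is represented by an isotropic wall tension. With a neutralizing background, and in suitable units of length and energy, the energy per unit area is

$$E=P+\sum_{\mathbf k\ne0}\frac{|Q_{\mathbf k}|^2}{k}+\sum_{\mathbf k\ne0}\Phi(\mathbf k)|S_{\mathbf k}|^2,\qquad P=\langle|\nabla S|\rangle . \tag{3}$$

A wall between opposite orbitals counts twice, as it would with a thin empty layer inserted. The elastic term is at least $\kappa D$, where $D=\sum_{\mathbf k\neq0}\tau^2|S_{\mathbf k}|^2$.

Stripes of period $d'$ normal to $x_1$ or $x_2$ have energy $2/d'+Jd'$. The coefficient $J$, the best period and the resulting energy are

$$J=\frac1{\pi^3}\sum_{m\ge1}\frac{\sin^2\pi mn}{m^3},\qquad d=\sqrt{2/J},\qquad E_0=4/d. \tag{4}$$

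By *optimal stripes* we mean these patterns with width $a=nd$, gap $b=(1-n)d$, and an arbitrary constant sign of $S$ on each stripe.

Put $\nu=\min(n,1-n)$. The first term of $J$ gives $d<4/\nu$. Splitting the sum at $m=1/\nu$ gives $J=(\nu^2/\pi)[\ln(1/\nu)+O(1)]$.

Our results are as follows, with $C,c,p$ denoting positive absolute constants.

**(i)** *If $\kappa\ge C\nu^{-p}$, every configuration of density $n$ has $E\ge E_0$. Equality holds exactly for the optimal stripes.*

**(ii)** *If $S$ is restricted to the values $0$ and $1$, the same conclusion holds whenever $\kappa>d/2\pi$.*

**(iii)** *If $\nu\le c$ and $\kappa'\ln(1/\nu)\le cd$, a lattice of finite bubbles of the minority phase, with $S\in\{0,1\}$, has $E<E_0$. Its energy is lower than that of every one-dimensional pattern.*

We begin the proof by bounding the Coulomb kernel from below by one of finite range. This step follows the comparison method of ref. [11], with a minorant of Beurling-Selberg type [14]. Let $j(t)=\sin(t/2)/(t/2)$, and for $0<\ell<d$ define

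$$\lambda(\ell)=\frac{\ell^2}{2\pi}\int_0^\infty\frac{\alpha\sinh\alpha(d-\ell)}{\sinh^2(\alpha d/2)}\,d\alpha>0. \tag{5}$$

The integral $\int_0^d\sinh\alpha(d-\ell)\cos k\ell\,d\ell=\alpha(\cosh\alpha d-\cos kd)/(\alpha^2+k^2)$ gives

$$L(k)\equiv\int_0^d\lambda(\ell)j(k\ell)^2d\ell=\frac2\pi\int_0^\infty\left[1-\frac{\alpha^2\sin^2(kd/2)}{k^2\sinh^2(\alpha d/2)}\right]\frac{d\alpha}{\alpha^2+k^2}. \tag{6}$$

Thus $L(k)\le1/k$, with equality exactly at the nonzero multiples of $2\pi/d$. Also $L(k)\le L(0)=\int_0^d\lambda=d/\pi$. For $\ell\le d/2$ the integrand in (5) is at least $2\alpha e^{-\alpha\ell}$, so that $\lambda\ge1/\pi$ there.

Let $\omega$ be the uniform probability measure on a sphere of unit diameter centered at the origin, projected onto the plane. Its projection onto any line is uniform on $[-\frac12,\frac12]$, and its Fourier transform is $j(k)$. Define the window charge

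$$u_\ell(\mathbf x)=\int Q(\mathbf x+\ell\mathbf z)\,d\omega(\mathbf z).$$

With $\operatorname{Var}$ denoting spatial variance, the Coulomb energy equals $\int_0^d\lambda\operatorname{Var}u_\ell\,d\ell+\Gamma$, where

$$\Gamma=\sum_{\mathbf k\ne0}[1/k-L(k)]\,|Q_{\mathbf k}|^2\ge0 .$$

Next we relate the charge in a window to the walls inside it. Let $\psi$ be a $C^{1,1}$ function on $[0,1]$ with $\psi(0)=\psi(1)=0$ and $-2\le\psi''\le0$. Write $\bar\psi=\int_0^1\psi$. Then $0\le\psi\le\frac14$, $|\psi'|\le1$, and

$$\psi=-\int_0^1\psi''(\gamma)\,T_\gamma\,d\gamma,\qquad T_\gamma(r)=\min\{(1-\gamma)r,\ \gamma(1-r)\}.$$

Consider a step function $v:[-\frac12,\frac12]\to\{0,1\}$. Give an upward jump at $t$ the weight $\psi(\frac12-t)$ and a downward jump the weight $\psi(\frac12+t)$. Integration by parts shows that the total weight is

$$w(v)=\int\beta\,|dv|+\int\zeta v\,dt, \tag{7}$$

where

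$$\beta(t)=\tfrac12[\psi(\tfrac12+t)+\psi(\tfrac12-t)],\qquad \zeta(t)=\tfrac12[\psi'(\tfrac12+t)+\psi'(\tfrac12-t)].$$

These functions are even, with $\int\beta=\bar\psi$ and $\int\zeta=0$. All integrals over $t$ run from $-\frac12$ to $\frac12$. We have

$$\psi\Big(\int v\,dt\Big)\le w(v). \tag{8}$$

For a single interval this follows from subadditivity of the concave function $\psi(1-r)$. Subadditivity of $\psi(r)$ extends it to unions of intervals.

The same weights control crossing walls. Suppose that $v_1$ and $v_2$ both equal $v_0$ near $t=0$, and let $v(\mathbf z)=v_1(z_1)+v_2(z_2)+v_0$ modulo 2. Then

$$\psi\Big(\int v\,d\omega\Big)\le w(v_1)+w(v_2). \tag{9}$$

To prove this we may assume $v_0=0$. Otherwise we take complements and replace $\psi(r)$ by $\psi(1-r)$.

Cut the sets $\{v_1=1\}$ and $\{v_2=1\}$ at the origin. This gives four pieces of lengths $p_i\le\frac12$, and by (8) the right side of (9) is at least $\sum\psi(p_i)$. Since $\omega$ has uniform projections, $r=\int v\,d\omega$ satisfies

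$$p_i-\sum_{m\ne i}p_m\le r\le\sum_m p_m .$$

It suffices to show that $T_\gamma(r)\le\sum T_\gamma(p_i)$. There are three cases.

- If no $p_i$ exceeds $\gamma$, use $T_\gamma(r)\le(1-\gamma)r$.
- If at least two exceed $\gamma$, the sum is at least $\gamma\ge T_\gamma(r)$.
- If exactly one does, say $p_1$, then $\gamma<\frac12$ and $T_\gamma(r)\le\gamma(1-p_1)+\gamma\sum_{m>1}p_m\le\sum T_\gamma(p_i)$.

This proves (9).

We now adapt $\psi$ to the optimal stripes. For them $u_\ell$ ranges between $\gamma_-=\max(0,1-b/\ell)$ and $\gamma_+=\min(1,a/\ell)$. Choose $\psi_\ell''=-2$ on this interval and $\psi_\ell''=0$ outside it. The parabola

$$q_\ell(r)=\psi_\ell(n)+\psi_\ell'(n)(r-n)-(r-n)^2$$

lies below $\psi_\ell$ and coincides with it on $[\gamma_-,\gamma_+]$. For any configuration of density $n$, put

$$F_\ell=\ell\bar\psi_\ell P-\langle q_\ell(u_\ell)\rangle=\ell\bar\psi_\ell P+\operatorname{Var}u_\ell-\psi_\ell(n). \tag{10}$$

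For a one-dimensional pattern, $u_\ell$ is an ordinary moving average. Averaging (8) then gives $F_\ell\ge0$.

For the optimal stripes, $u_\ell$ is a trapezoidal wave with slopes $\pm1/\ell$ and an upper plateau of length $|a-\ell|$. Its area above a level $\gamma\in[\gamma_-,\gamma_+]$ is $(1-\gamma)(a-\gamma\ell)$ per period. Since $T_\gamma(r)=(1-\gamma)r-(r-\gamma)_+$, we get

$$\langle T_\gamma(u_\ell)\rangle=\gamma(1-\gamma)\ell/d=\ell P\int_0^1T_\gamma .$$

Hence $F_\ell=0$ for the optimal stripes.

Apply these facts to stripes of density $n$ and arbitrary period $d'$. We obtain

$$Jd'+\frac2{d'}\int_0^d\lambda\,\ell\bar\psi_\ell\,d\ell\ge\int_0^d\lambda\,\psi_\ell(n)\,d\ell,$$

with equality at $d'=d$. Stationarity at this point shows that the integral on the left is 1, so the right side is $E_0$. Every configuration therefore satisfies the identity

$$E-E_0=\Gamma+\int_0^d\lambda F_\ell\,d\ell+\sum_{\mathbf k\neq0}\Phi|S_{\mathbf k}|^2. \tag{11}$$

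In particular, $E\ge E_0$ for all one-dimensional patterns.

To estimate $F_\ell$ in two dimensions, we rescale to $\ell=1$ and drop the index. We slice along the directions $(1,\pm1)$, which see both stripe orientations in the same way. Define

$$m_\pm(\mathbf x)=\int Q(x_1+t,x_2\pm t)\,dt,$$

$$W(\mathbf x)=\frac12\sum_\pm\left[\int\beta\,|d_tS(x_1+t,x_2\pm t)|+\int\zeta\,Q(x_1+t,x_2\pm t)\,dt\right].$$

Statements about slices are understood almost everywhere. Since $|dQ|\le|dS|$, Eq. (8) and $q\le\psi$ give the first of the relations

$$W\ge\tfrac12\sum_\pm q(m_\pm),\qquad \langle W\rangle=\tfrac12\bar\psi\sum_\pm\langle|\partial_1S\pm\partial_2S|\rangle\le\bar\psi P. \tag{12}$$

Thus $F\ge\operatorname{Var}u-\frac12\sum_\pm\operatorname{Var}m_\pm$. Restoring $\ell$ and using (11), we find

$$E-E_0\ge\kappa D-\sum_{\mathbf k\ne0}\left[\frac{L(k\sqrt{1+\tau})+L(k\sqrt{1-\tau})}2-\frac1k\right]|Q_{\mathbf k}|^2. \tag{13}$$

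With $x=\pi/(kd)$, the bracket is at most

$$\frac d{2\pi}\left[\frac x{\sqrt{1+\tau}}+\min\Big(1,\frac x{\sqrt{1-\tau}}\Big)-2x\right]\le\frac d{2\pi}\tau^2 .$$

The expression on the left is piecewise linear in $x$, so it is enough to check $x=\sqrt{1-\tau}$. There the inequality follows from

$$(1+\tau)^{-1/2}+(1+\tau)\sqrt{1-\tau}\le\big(1-\tfrac\tau2+\tfrac38\tau^2\big)+(1+\tau)\big(1-\tfrac\tau2\big)\le2 .$$

With one orbital $Q=S$, and hence

$$E-E_0\ge(\kappa-d/2\pi)D. \tag{14}$$

This is the inequality in (ii). At half filling, $\kappa\ge1.23$ suffices. We discuss equality below.

With two orbitals, (13) is insufficient. Crossing twins $S=f_1(x_1)+f_2(x_2)$, analogous to those in martensites [15], have $D=0$ although their charge is two-dimensional. We need a second measure of disorder.

Let $N(\mathbf x,\mathbf z)$ be the total variation of $S$ on the segment from $\mathbf x$ to $\mathbf x+\mathbf z$. Let $X_r$ be the average of $(N-1)_+$ over all positions and directions of a segment of length $r$. It is nondecreasing in $r$.

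Put $s=\min(a,b)=\nu d$. For $\ell\le s$ we have $\psi_\ell=q_\ell=r(1-r)$, and the translation argument of ref. [11] applies. Let $\mathbf Z$ be the difference of two independent points with law $\omega$. It is isotropic, $\mathbb E|Z_1|=\frac13$, and $|Z_1|\ge\frac12$ with probability $\frac14$. Therefore

$$F_\ell=\tfrac12\mathbb E\big\langle N(\mathbf x,\ell\mathbf Z)-|Q(\mathbf x+\ell\mathbf Z)-Q(\mathbf x)|\big\rangle\ge\tfrac12\mathbb E X_{\ell|\mathbf Z|}\ge\tfrac18X_{\ell/2}. \tag{15}$$

Integration over $s/2\le\ell\le s$ gives $\int_0^s\lambda F_\ell\ge sX_{s/4}/16\pi$.

For the larger windows we shall prove, with $\delta=\nu/4$, that

$$F_\ell\ge-\frac\delta8X_{\delta\ell}-KD. \tag{16}$$

From now on, $K$ denotes constants bounded by an absolute power of $1/\delta$. The values of $K$ and $C$ may change from line to line.

Since $\delta\ell\le s/4$ and $\int\lambda=d/\pi$, the first term of (16) uses at most half of the gain from (15). Equation (11) then gives

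$$E-E_0\ge\Gamma+\frac12\int_0^s\lambda F_\ell\,d\ell+(\kappa-Kd/\pi)D. \tag{17}$$

As $d<4/\nu$, this yields the inequality in (i).

We prove (16) in four steps. As in refs. [9,10], regions with and without defects are treated separately. Again set $\ell=1$, which leaves $D$ unchanged, and write $X=X_\delta$.

Let $B_r$ be the disc of radius $r$ about a point $\mathbf y$. Define $G_{\mathbf k}=k_1k_2S_{\mathbf k}/k^2$ and $G_0=0$, so that $\partial_1\partial_2S=\Delta G$. Let $\eta(\mathbf y)$ be the $L^2$ norm of $G$ on $B_5$. Let $\xi(\mathbf y)$ be the integral over $B_5$ of the directional average of $(N-1)_+$, for segments of length $\delta$. Then

$$\langle\eta^2\rangle\le CD,\qquad\langle\xi\rangle\le CX,\qquad\Pi\equiv\int_{B_4}|\nabla S|\le K(1+\xi). \tag{18}$$

The last bound follows by integrating $N\le1+(N-1)_+$.

*First, we transfer the elastic constraint from $S$ to $Q$.* Take a disc $B'$ of radius $\delta/4$ centered in $B_3$, and the concentric disc $B$ that is ten times smaller. Call a line *bad* if $S$ has variation at least 2 on its chord in $B'$. Each chord lies in segments of length $\delta$ whose starting points fill an interval of length at least $\delta/2$. Hence the bad lines have measure at most $2\pi\xi/\delta$, in angle and offset.

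Call a point of $B$ *exceptional* if at least one tenth of the lines through it are bad. Parametrize pairs of lines by their intersection point and their angles $\theta,\theta'$. The Jacobian is $|\sin(\theta-\theta')|$, and its integral over the bad pairs through an exceptional point is at least an absolute constant. The exceptional points therefore have area at most $C\xi^2/\delta^2$.

Suppose that $S=-1$ at a nonexceptional point. On each good line through it, $S=-1$ along an entire half-chord. Polar integration shows that $\{S=-1\}$ fills at least the fraction $0.9^3/2>0.36$ of $B'$.

If instead $S=+1$ at a nonexceptional point, the good lines through it avoid $\{S=-1\}$. That set then fills at most the fraction $0.1\cdot1.1^2<0.13$ of $B'$.

The two cases exclude each other. For one choice of sign, $Q=\pm S$ on $B$ outside the exceptional set, and so $\|Q\mp S\|_{L^2(B)}\le K\xi$. We combine this with $\partial_1\partial_2S=\Delta G$ and a partition of unity on $C\delta^{-2}$ such discs. In terms of Sobolev norms, the result is

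$$\|\partial_1\partial_2Q\|_{H^{-2}(B_3)}\le K(\eta+\xi). \tag{19}$$

*Second, we compare the different windows.* Let $\bar m=(m_++m_-)/2$ and

$$Y=\int\zeta(t)\Big[\tfrac12\sum_\pm Q(x_1+t,x_2\pm t)-Q(x_1+t,x_2)-Q(x_1,x_2+t)\Big]dt .$$

We claim that $\bar m-u=\partial_1\partial_2\Lambda_1$ and $Y=\partial_1\partial_2\Lambda_2$ for periodic functions $\Lambda_i$, and that on $B_1$

$$\|m_\pm-u\|_{L^2}+\|\Lambda_1\|_{H^1}+\|\Lambda_2\|_{L^2}+\|\partial_1\partial_2u\|_{H^{-1}}\le K(\eta+\xi),\qquad\|u\|_{H^1}\le C. \tag{20}$$

The Fourier multiplier of $m_\pm-u$ is $M_\pm=j(k_1\pm k_2)-j(k)$. It vanishes on both axes. The mean $\bar M=(M_++M_-)/2$ is even in each variable, so it vanishes there to second order. Since $\int\zeta=0$, the multiplier of $Y$ is

$$M_Y=\int\zeta\,(1-\cos k_1t)(1-\cos k_2t)\,dt .$$

These multipliers satisfy

$$\left|\frac{M_\pm}{k_1k_2}\right|\le\frac C{(1+k)^2},\qquad\left|\frac{\bar M}{k_1^2k_2^2}\right|\le\frac C{(1+k)^3},\qquad\left|\frac{M_Y}{k_1^2k_2^2}\right|\le\frac C{(1+k)^2}.$$

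The last bound is immediate. So are the first two when $k\le1$, or when $|k_1|$ and $|k_2|$ are within a factor of two. Otherwise they follow from Taylor's formula in the smaller variable, because $j$, $j'$ and $j''$ are $O(1/k)$.

The three quotients are entire. By the Paley-Wiener theorem, their kernels are supported in $[-\frac12,\frac12]^2$. Acting on $\partial_1\partial_2Q$, they produce $u-m_\pm$, $\Lambda_1$ and $\Lambda_2$. On $B_1$ we may therefore cut off $\partial_1\partial_2Q$ smoothly outside $B_2$ and apply (19). The two bounds on $u$ follow in the same way from $|j(k)|\le C/(1+k)$. This proves (20).

*Third, we extend (9) to configurations with nonzero elastic energy.* Put $I=(\psi(u)-W+Y)_+$, which is bounded by an absolute constant. We claim that whenever $1/h$ is an odd integer,

$$\int_{B_1}I\le C\sqrt h\,\Pi+Ch^{-6}\eta. \tag{21}$$

Sample $S$ in the square of side 4 about $\mathbf y$, on a grid of spacing $h$ with a uniformly random offset. Call the grid *regular* if the mixed difference of $S$ vanishes on every plaquette.

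Smoothing $S$ on the scale $h^3$ changes it by at most $h^3\Pi$ in $L^1$ on the square. The smoothed mixed derivative has norm at most $Ch^{-6}\eta$ there. A nonzero mixed difference of $S$ has modulus at least 1. Summing over plaquettes, we find that the grid is irregular with probability at most $C(h\Pi+h^{-6}\eta)$.

On a regular grid the samples have the form $f_1(x_1)+f_2(x_2)$. Let $M$ be the sum of the variations of $f_1$ and $f_2$, and set $M=0$ on irregular grids. Each increment is repeated along a whole row or column, so $\mathbb EM\le C\Pi$.

Extend the sampled charge as a constant on the cell centered at each grid point. Use this extension in $u$ and in the $\zeta$ terms of $W-Y$, and call the resulting version of $I$ at a grid point $I^h$. Every argument of $Q$ has moved by at most $h$, so $\mathbb E\,h^2\sum|I-I^h|\le Ch\Pi$. Here and below, the sum is over grid points in $B_1$.

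Since $Q\equiv S$ modulo 2, inequality (9) applies at each such point of a regular grid. Its $\zeta$ terms are exactly those of $W-Y$. It remains to compare the $\beta$ terms.

A step along either diagonal changes $S$ by $\Delta f_1\pm\Delta f_2$. In (9), these two increments carry the same weight $\beta$, which is at most $\frac14$ and varies by at most $h$ along the step. For integers,

$$|\Delta f_1|+|\Delta f_2|\le|\Delta f_1\pm\Delta f_2|+2|\Delta f_1||\Delta f_2| .$$

Thus $I^h$ is at most $hM$ plus the sum of $|\Delta f_1||\Delta f_2|$ over the plaquettes on the two diagonals.

A plaquette occurs in this sum for at most $2/h$ grid points. As $M$ is an integer and $I^h\le C$,

$$h^2\sum I^h\le C\min(1,hM^2)\le C\sqrt h\,M .$$

Averaging over the offset proves (21).

*Fourth, we join the estimates.* Fix $0<\varepsilon<1$, and call the points with $\xi>\varepsilon$ *defects*. Choose a smooth periodic function $0\le\varphi\le1$ that equals 1 within distance $1/\varepsilon$ of the defects and vanishes beyond distance $3/\varepsilon$. Its first and second derivatives can be bounded by $C\varepsilon$. Put $\chi=1-\varphi$.

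Let $\mathcal N$ be the $4/\varepsilon$ neighborhood of the defects. Around any point of $\mathcal N$, the directional average of $(N-1)_+$ has integral greater than $\varepsilon$ over a disc of radius $9/\varepsilon$. The Markov and Schwarz inequalities give

$$\langle1_{\mathcal N}\rangle\le C\varepsilon^{-3}X,\qquad\langle\eta1_{\mathcal N}\rangle\le C\varepsilon^{-3/2}\sqrt{DX}. \tag{22}$$

Let $V=q'(u)$, an affine function of $u$. From (12) and $q\le\psi$ we have two pointwise bounds,

$$q(u)-W\le\Psi\equiv\tfrac12\sum_\pm(m_\pm-u)^2-V\partial_1\partial_2\Lambda_1,\qquad q(u)-W\le I-Y .$$

Using the first away from the defects and the second near them, we get

$$-F\le\langle q(u)-W\rangle\le\langle\chi\Psi\rangle-\langle\varphi Y\rangle+\langle\varphi I\rangle . \tag{23}$$

Integration by parts gives $\langle\varphi Y\rangle=\langle\Lambda_2\partial_1\partial_2\varphi\rangle$ and

$$\langle\chi V\partial_1\partial_2\Lambda_1\rangle=\langle\chi\Lambda_1\partial_1\partial_2V\rangle+\big\langle\Lambda_1(\partial_1\chi\,\partial_2V+\partial_2\chi\,\partial_1V+V\partial_1\partial_2\chi)\big\rangle .$$

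Localize each term with a smooth bump of unit integral supported in $B_1$, apply (20), and average over $\mathbf y$. The terms containing $\chi$ itself are quadratic in $\eta+\xi$, and they vanish when $\mathbf y$ is a defect. The terms containing derivatives of $\chi$ or $\varphi$ carry a factor $\varepsilon$, and they vanish for $\mathbf y\notin\mathcal N$. Hence

$$\langle\chi\Psi\rangle-\langle\varphi Y\rangle\le K\langle(\eta+\xi)^21_{\xi\le\varepsilon}\rangle+K\varepsilon\langle(\eta+\xi)1_{\mathcal N}\rangle\le K\big(D+\varepsilon X+\varepsilon^{-1/2}\sqrt{DX}\big).$$

By (18), (21) and (22),

$$\langle\varphi I\rangle\le K\sqrt h\,\varepsilon^{-3}X+Ch^{-6}\varepsilon^{-3/2}\sqrt{DX}.$$

Choose $h$ between $\varepsilon^8/3$ and $\varepsilon^8$. Then (23) becomes

$$-F\le K\big(\varepsilon X+D+\varepsilon^{-50}\sqrt{DX}\big),$$

with $K\ge1$ independent of $\varepsilon$. Take $\varepsilon=\delta/(16K)$. The last term is then at most $\delta X/16+4K^2\varepsilon^{-100}D/\delta$. This proves (16), and with it (17).

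We next identify the cases of equality. Suppose that $E=E_0$ in (i), with the constants chosen so that $\kappa>Kd/\pi$. Equations (15) and (17) give $D=\Gamma=0$ and $X_r=0$ for all $r<s$.

From $D=0$ we have $S=f_1(x_1)+f_2(x_2)$. If both functions had jumps, short segments near a crossing would make $X_r$ positive. So $S$ depends on one coordinate, and its jumps have unit size and are at least $s$ apart.

From $\Gamma=0$, the charge has period $d$. The minority phase has total width $s$ per period, so it forms a single interval. These are the optimal stripes.

In case (ii), equality in $E\ge E_0$ gives $D=0$ by (14). A two-valued sum $f_1(x_1)+f_2(x_2)$ depends on only one coordinate. All terms in (11) are then nonnegative and must vanish, and the same argument applies. This completes the proofs of (i) and (ii).

It remains to prove (iii). For $S\in\{0,1\}$, the replacement $S\to1-S$ preserves $E$, so we may take $n$ small. Place rectangles of size $a\times\rho d$, with sides along $x_1$ and $x_2$, on a square lattice of spacing $d_1=\sqrt\rho\,d$ with the same axes. We assume $n\le\rho\le\frac14$. This pattern has density $n$ and $P=2/d+2n/(\rho d)$.

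In the central cell the periodic Coulomb kernel is at most $1/(2\pi|\mathbf x|)+C/d_1$. Integration over a rectangle bounds the Coulomb energy by $(na/\pi)[\ln(\rho/n)+C]$. For the stripes it is $Jd=(na/\pi)[\ln(1/n)+O(1)]$. The elastic cost is controlled by

$$D=\frac{64}{d_1^4}\sum_{\mathbf k\ne0}\frac{\sin^2(k_1a/2)\sin^2(k_2\rho d/2)}{k^4}\le\frac{64}{d_1^4}\sum_{\mathbf k\ne0}\frac{\min(1,k^2a^2)}{k^4}\le\frac{Cna}{\rho d}\ln\frac1n .$$

Collecting the three contributions, we obtain

$$E-E_0\le\frac{na}\pi\left[\ln\rho+C+\frac{2\pi}{\rho nd^2}+\frac{C\kappa'\ln(1/n)}{\rho d}\right]. \tag{24}$$

Fix $\rho$ so that $\ln\rho+C\le-3$. Since $nd^2\to\infty$ as $n\to0$, each remaining term is below 1 under the conditions of (iii), provided $c$ is small. Thus $E<E_0$, whereas every one-dimensional pattern has $E\ge E_0$ by (11). This proves (iii).

We have shown that sufficiently strong Jahn-Teller strain turns Coulomb-frustrated phase separation into exactly periodic diagonal stripes at any density. At high density these states consist of orbitally ordered domains separated by narrow empty walls, in line with the charged domain walls seen in ref. [5]. With one orbital, stripes are the ground states for $\nu\ln^{1/2}(1/\nu)\ge C/\kappa$, and they lose to bubbles for small $\nu$ with $\nu\ln^{3/2}(1/\nu)\le c/\kappa'$. All of these results concern the continuum energy (3) at zero temperature. For two orbitals our exponent $p$ is large and has not been optimized, and in the regime (iii) we have not determined the ground state.

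**References**

[1] J. M. Tranquada et al., Nature **375**, 561 (1995).

[2] S. Mori, C. H. Chen and S.-W. Cheong, Nature **392**, 473 (1998).

[3] D. I. Khomskii and K. I. Kugel, arXiv:cond-mat/0103317.

[4] A. G. Khachaturyan, *Theory of Structural Transformations in Solids* (Wiley, 1983).

[5] V. V. Kabanov, T. Mertelj and D. Mihailovic, arXiv:cond-mat/0408695.

[6] T. Mertelj et al., arXiv:cond-mat/0503322 and arXiv:cond-mat/0703627.

[7] C. Ortix, J. Lorenzana and C. Di Castro, arXiv:cond-mat/0508199.

[8] A. Giuliani, J. L. Lebowitz and E. H. Lieb, Phys. Rev. B **80**, 134420 (2009).

[9] A. Giuliani and R. Seiringer, Commun. Math. Phys. **347**, 983 (2016); S. Daneri and E. Runa, arXiv:1702.07334.

[10] S. Daneri and E. Runa, arXiv:2106.08135.

[11] D. Reggiani, arXiv:2610.08485.

[12] D. Reggiani, arXiv:2612.39434.

[13] C. B. Muratov, arXiv:2612.33577.

[14] E. Carneiro, F. Littmann and J. D. Vaaler, arXiv:1008.4969.

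[15] A. Rüland, arXiv:1305.6200.
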